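\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pbr}{\Psi_{\mathrm{br}}}

\title{On the Limits of Learning Subgraph Counts from Noisy Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subgraph counts are routinely reported for networks whose edges were measured with error. We ask how much error these counts can tolerate when any method of correction is allowed. A graph $G$ with $n$ vertices and degrees at most $d$ is observed once, with Type~I error rate $\alpha$ and Type~II error rate $\beta$. For a connected graph $H$ on $k$ vertices, we study the minimax risk of estimating the density $\eta_H(G)/(nd^{k-1})$. For bounded $d$ we determine this risk up to constants, for every $H$ and all rates with $\alpha+\beta$ bounded away from one. We do the same for every $d$ when $H$ is a tree or when $n\alpha=O(d^{3/2})$. In all these cases the method of moments is rate-optimal. When $d\to\infty$ it can be far from optimal, and consistency is governed by the bridges of $H$. If $H$ has no bridge, its density can be estimated consistently if and only if $d\log(1/\alpha)/\log n\to\infty$. For triangles under constant noise, this lowers the required degree from $n^{1/4}$ to $\log n$. For general $H$ we give an explicit criterion, which is necessary and sufficient when $d\le n^{1/k}$ or $d\ge n^{1/2}$, and for every $d$ when the bridges of $H$ form a connected graph. Finally, we show that bridgeless counts can be recovered under unknown, heterogeneous and dependent errors, in graphs with arbitrary degrees, at noise levels where counts of subgraphs with a bridge cannot.
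\end{abstract}

\section{Introduction}

An empirical network is usually the output of a measurement process, and some of its edges and non-edges are wrong. The numbers of edges, two-stars, triangles and larger motifs computed from it inherit these mistakes. The difficulty is greatest in sparse networks. Non-edges are then so numerous that even a small false positive rate can make most of the observed edges spurious.

\citet{BKV} formalized this problem. They fix a true graph $G$, observe a noisy version $\hat G$, and consider the count
\begin{equation}\label{eq:count}
\eta_H(G)=\sum_{H'\subseteq K_n,\ H'\cong H}1\{H'\subseteq G\}
\end{equation}
of copies of a graph $H$. For edge counts and rare errors, they show that $\eta_H(\hat G)-\eta_H(G)$ is approximately Skellam. For larger $H$, they point to the joint effect of the noise level, the structure of $G$ and the shape of $H$ as the matter to be understood. Behind this lies a question that does not refer to any particular estimator. Which subgraph counts can be learned from $\hat G$, and how accurately?

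We study this question for every connected $H$, with no assumption that errors are rare. Let $d$ bound the degrees of $G$, and let $\alpha$ be the Type~I error rate, so that a vertex acquires about $n\alpha$ false edges. Recall that a \emph{bridge} of $H$ is an edge lying on no cycle. Our main findings are these.
\begin{enumerate}
\item For bounded $d$, the minimax risk is given, up to constants, by an explicit maximum over sets of edges of $H$. The same formula holds for all $d$ if $H$ is a tree or if $n\alpha=O(d^{3/2})$ (Theorem~\ref{thm:rate}).
\item For growing $d$, the edges of $H$ that lie on cycles stop being an obstacle to consistency exactly when $d\gg\log n/\log(1/\alpha)$. Beyond that point only the bridges matter (Theorem~\ref{thm:consistency}). For example, under constant noise the triangle density can be learned if and only if $d\gg\log n$, while the two-star density requires $d\gg n^{1/4}$.
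\item The division between graphs with and without bridges persists when the errors are dependent and their rates are unknown (Theorem~\ref{thm:dependent}).
\end{enumerate}
Two cases remain open. Our criterion is not shown to be necessary when the bridges of $H$ are disconnected and $n^{1/k}<d<n^{1/2}$, where $k$ is the order of $H$. Also, when $H$ has a cycle, $d\to\infty$ and $n\alpha\gg d^{3/2}$, we do not in general determine the exact rate.

The closest earlier work is that of \citet{CKY}, who introduced method-of-moments estimators of subgraph densities. They estimate unknown error rates from replicates and obtain confidence intervals for dense graphs. \citet{LSK} apply this approach to the branching factor, and \citet{MK} extend it to dynamic networks. \citet{GK} refine the Skellam approximation. These papers analyze particular estimators. To our knowledge, minimax rates and consistency thresholds for general $H$ have not been available in this model. Symmetric noise also arises in local differential privacy, where \citet{ELRS} bound the error of triangle counting and \citet{CP} give degree-dependent bounds for general subgraphs. There the analyst designs the randomization, whereas here the channel is given. \citet{KW} obtain minimax rates for motif counts under vertex sampling, where no false edges occur. Our normalization of counts is that of \citet{Frenkel}.

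Several of our tools have antecedents. Fitting a graph to noisy data in cut norm appears in \citet{GRU}, and Lemma~\ref{lem:counting} is a sparse relative of the counting lemma for dense graphs \citep{Lovasz}. Lower bounds from priors with matching subgraph counts are used by \citet{KW}, and our parity constraints resemble those of \citet{CFI}. The lower bound for bridges adapts the information-percolation method of \citet{PW} and \citet{AB}.

Section~\ref{sec:background} sets up the model. Section~\ref{sec:general} gives general upper and lower bounds, and Section~\ref{sec:application} derives the main theorems from them. Open questions are collected in Section~\ref{sec:discussion}. All proofs are in the appendix.

\section{Background}\label{sec:background}

\subsection{Notation and Assumptions}

Throughout, $H$ is a fixed connected graph with $k\ge2$ vertices, $m$ edges and maximum degree $\Delta_H$. Let $\cG(n,d)$ be the set of graphs on $[n]=\{1,\dots,n\}$ with all degrees at most $d$. We write $A$ and $Y$ for the adjacency matrices of $G$ and $\hat G$. Except in Section~\ref{sec:dependent}, we assume the following.
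\begin{itemize}
\item[(\textbf{A1})] \emph{Large graphs with a degree bound:} $G\in\cG(n,d)$, where $\Delta_H\le d\le n$ and $n$ is sufficiently large.
\item[(\textbf{A2})] \emph{Independent errors with known rates:} the $Y_{xy}$, $x<y$, are independent, with $\Prb(Y_{xy}=1)=\alpha$ on non-edges and $\Prb(Y_{xy}=0)=\beta$ on edges.
\item[(\textbf{A3})] \emph{Informative measurements:} $\alpha+\beta\le1-\kappa$ for a fixed $\kappa>0$.
\end{itemize}
The parameters $d,\alpha,\beta$ may depend on $n$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $H$ and $\kappa$, unless stated otherwise.

The largest value of $\eta_H$ on $\cG(n,d)$ is of order $\nu=nd^{k-1}$. We therefore define the density $\rho_H(G)=\eta_H(G)/\nu\in[0,1]$ and the minimax risk
\[
R=R(\alpha,\beta)=\inf_{\hat\rho}\ \sup_{G\in\cG(n,d)}\E\big(\hat\rho(\hat G)-\rho_H(G)\big)^2 .
\]
For $d=n$, $\rho_H$ is essentially the usual subgraph density. For bounded $d$ it is a multiple of the number of copies per vertex. We call $\rho_H$ \emph{estimable} if $R\to0$.

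\subsection{Measures of Noise}

For a nonempty set $F\subseteq E(H)$, let $V(F)$ be the set of its endpoints and $v(F)=|V(F)|$. Let $c(F)$ be the number of components of $H-F$, the graph obtained by deleting the edges in $F$ and keeping all vertices. Put
\begin{equation}\label{eq:psi}
\Psi_F=\alpha^{|F|}\Big(\frac nd\Big)^{c(F)-2}d^{-v(F)} .
\end{equation}
This measures the fluctuation due to copies of $H$ in which the noise supplies $F$ and $G$ supplies the other edges. Define
\[
\Psi=\frac{\beta}{nd}+\max_{F}\Psi_F,
\qquad
\Pbr=\frac{\beta}{nd}+\max_{F\text{ consisting of bridges}}\Psi_F,
\qquad
L=1+\frac{\log n}{\log(1/\alpha)} .
\]
An empty maximum is zero, and $L=1$ if $\alpha=0$. The quantity $L$ is the order of the size of the largest clique formed by false edges. By (A3), $L\lesssim\log n$.

\section{General Results on the Minimax Risk}\label{sec:general}

\subsection{Upper Bounds}

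Extend $\eta_H$ to symmetric matrices by replacing the indicator in (\ref{eq:count}) with the product of the entries over $E(H')$. With known rates, the moment estimator of \citet{CKY} is $\eta_H(Z)/\nu$, where
\[
Z_{xy}=\frac{Y_{xy}-\alpha}{1-\alpha-\beta}.
\]

\begin{theorem}\label{thm:upper}
Assume (A1)--(A3).
\begin{enumerate}
\item[(i)] The moment estimator has mean squared error $\lesssim\Psi$. Hence $R\lesssim\min\{1,\Psi\}$.
\item[(ii)] $R\lesssim\Pbr+(L/d)^{2/3}$.
\end{enumerate}
\end{theorem}

The estimator behind (ii) first fits a sparse weighted graph that agrees with $Z$, on average, between all pairs of vertex sets of a suitable size. This fit may miss most true edges. However, an edge of $H$ that lies on a cycle takes almost all of its contribution to $\rho_H$ from locally dense parts of $G$, and these the fit does capture. We use the fit for such edges, and we use $Z$ for the bridges.

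\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
Assume (A1)--(A3).
\begin{enumerate}
\item[(i)] $R\gtrsim\Psi_1:=\dfrac{\alpha+\beta}{nd}+\dfrac{\alpha}{d^2}\,1\{H\text{ has a bridge}\}$.
\item[(ii)] $R\gtrsim\min\{d^{-2k},\Psi\}$.
\item[(iii)] If $k\ge3$ and $L\ge9k$, then $R\gtrsim\min\{1,L/d\}^{2k-2}$.
\item[(iv)] Let $F$ be a nonempty set of bridges. If $F$ is connected, or if $n\alpha\notin(d^2,d^3)$, then $R\gtrsim\min\{1,\Psi_F\}$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) come from planting an even or an odd subset of some $F\subseteq E(H)$ at many disjoint locations. Disjoint locations cannot change $\rho_H$ by a constant when $d\gg L$. For part (iv) we instead hide one parity bit in the whole graph. We then show that false edges obscure this bit at least as well as deleting all but a fraction of order $d/(n\alpha)$ of the true edges. This reduces the problem to subcritical percolation.

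\section{Application of General Results to Counting Subgraphs}\label{sec:application}

\subsection{Subgraph Counts Under Independent Edge Noise}

We first record where the bounds match up to constants.

\begin{theorem}\label{thm:rate}
Assume (A1)--(A3), and fix $C\ge1$. With constants that may also depend on $C$,
\[
R\asymp\min\{1,\Psi\}
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $d\le C$, or $\Psi\le d^{-2k}$;
\item[(b)] $H$ is a tree;
\item[(c)] $n\alpha\le Cd^{3/2}$, or $H$ has a bridge and $n\alpha\le Cd^2$. In this case $\Psi\asymp\Psi_1$.
\end{enumerate}
The rate is attained by the moment estimator truncated to $[0,1]$.
\end{theorem}

Case (c) contains the low-rate regime of \citet{BKV}, where $n\alpha=O(1)$. It also contains the dense regime of \citet{CKY}. For $d=n^{o(1)}$, Theorems~\ref{thm:upper}(i) and~\ref{thm:lower}(ii) determine $R$ within a factor $n^{o(1)}$, for all $H$, $\alpha$ and $\beta$.

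Our main result describes when consistent estimation is possible.

\begin{theorem}\label{thm:consistency}
Assume (A1)--(A3) and $k\ge3$.
\begin{enumerate}
\item[(i)] If $d$ is bounded, then $\rho_H$ is estimable if and only if $\alpha=o(n^{-a(H)})$, where
\[
a(H)=\max_{\emptyset\ne F\subseteq E(H)}\frac{c(F)-2}{|F|}.
\]
\item[(ii)] Let $d\to\infty$. Suppose that $d\le n^{1/k}$, or that $d\ge n^{1/2}$, or that the set of bridges of $H$ is empty or connected. Then $\rho_H$ is estimable if and only if
\begin{equation}\label{eq:criterion}
\frac{d\log(1/\alpha)}{\log n}\to\infty\qquad\text{and}\qquad\Pbr\to0 .
\end{equation}
For arbitrary $H$ and $d\to\infty$, (\ref{eq:criterion}) is still sufficient, and its first condition is still necessary.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume (A1)--(A3).
\begin{enumerate}
\item[(i)] If $H$ is bridgeless and $d\to\infty$, then $\rho_H$ is estimable if and only if $d\log(1/\alpha)/\log n\to\infty$.
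\item[(ii)] If $H$ is a tree, then $\rho_H$ is estimable if and only if $n\alpha=o(d^2n^{1/m})$.
\item[(iii)] For $d\ge2$, the densities of all connected graphs are estimable if and only if $n\alpha\le d^2n^{o(1)}$.
\end{enumerate}
\end{corollary}

Table~\ref{tab} gives examples. Its middle column is the degree scale that \citet{BKV} call sparse. At that scale, cycles and cliques tolerate \emph{every} vanishing Type~I error rate, even one that gives each vertex $n/\log\log n$ false edges.

The moment estimator does not reach these limits. For the triangle, its variance when $G$ is empty is of order $n\alpha^3/d^4$. So under constant noise it needs $d\gg n^{1/4}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
$H$ & $d$ bounded & $d\asymp\log n$ & $\alpha>0$ constant\\ \hline
tree with $m\ge2$ edges & $\alpha\ll n^{-1+1/m}$ & $\alpha\ll n^{-1+1/m}\log^2n$ & $d\gg n^{(m-1)/(2m)}$\\
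cycle $C_k$ & $\alpha\ll n^{-1+2/k}$ & $\alpha\to0$ & $d\gg\log n$\\
clique $K_k$, $k\ge3$ & $\alpha\ll n^{-(k-2)/\binom k2}$ & $\alpha\to0$ & $d\gg\log n$
\end{tabular}
\caption{Necessary and sufficient conditions for $\rho_H$ to be estimable.}\label{tab}
\end{table}

\subsection{Subgraph Counts Under Dependent Edge Noise}\label{sec:dependent}

In applications the errors may be heterogeneous and dependent, and their rates may be known only through upper bounds. We now replace (A2) and (A3) by the following assumption.
\begin{itemize}
\item[(\textbf{A4})] \emph{Dominated errors:} each edge of $G$ is missed with probability at most $\beta$, and each set $S$ of non-edges satisfies $\Prb(S\subseteq E(\hat G))\le\alpha^{|S|}$.
\end{itemize}
This holds for any random field in which the conditional probability of each error, given all the others, is at most $\alpha$ or $\beta$ according to its type. Correlations of either sign are allowed.

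For bridgeless $H$ we can also drop the degree bound. Let
\[
\bar d=\Big(\frac1n\sum_x\deg_G(x)^{k-1}\Big)^{1/(k-1)},
\]
which is at least the average degree. One always has $\eta_H(G)\le n\bar d^{\,k-1}$ \citep{Sidorenko}. For the triangle, $n\bar d^{\,2}=\sum_x\deg_G(x)^2$ is the scale on which the clustering coefficient is defined.

\begin{theorem}\label{thm:dependent}
\begin{enumerate}
\item[(i)] Let $H$ be bridgeless, and let $\epsilon\in(0,1]$ satisfy $\epsilon\log(1/\alpha)\ge2$. There is an estimator $\hat\eta$, depending only on $\hat G$, $\alpha$ and $\epsilon$, with the following property. For every graph $G$ on $[n]$ with at least one edge, and every noise law satisfying (A4),
\[
|\hat\eta-\eta_H(G)|\lesssim\Big[\epsilon+\Big(\frac{L}{\epsilon\bar d}\Big)^{1/(k-2)}\Big]\,n\bar d^{\,k-1}
\]
with probability at least $1-1/n-m\beta/\epsilon$.
\item[(ii)] Let $H$ have a bridge, assume (A1), and let $\beta\to0$. Some estimator of $\rho_H$ is consistent in probability, uniformly over $\cG(n,d)$ and over the noise laws satisfying (A4), if and only if $n\alpha=o(d)$. In that case the plug-in estimator $\rho_H(\hat G)$ is already consistent.
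\end{enumerate}
\end{theorem}

Suppose that $\alpha,\beta\to0$ and that the average degree is at least of order $\log n$. Letting $\epsilon\to0$ slowly in (i), every bridgeless count is recovered with error $o_{\Prb}(n\bar d^{\,k-1})$. This uses one observation and holds for any degree sequence. There is no conflict with the impossibility theorem of \citet[Theorem 1]{CKY}, in which no bounds on the error rates are available.

\section{Discussion}\label{sec:discussion}

The sensitivity of a motif to noise is not determined by its size. A triangle contains a two-star, yet it can be far easier to count. A sparse graph can have a positive density of triangles only if it has dense spots, and random errors do not imitate these. Tree counts can be changed by diffuse modifications, which random errors imitate well.

Three questions remain. The first is the threshold when the bridges of $H$ are disconnected, $d>n^{1/k}$ and $d^2<n\alpha<d^3$. Our percolation bound fails there, and (\ref{eq:criterion}) may not be necessary. The second is the exact rate for graphs with cycles outside the cases of Theorem~\ref{thm:rate}. We do not claim that the exponent $2/3$ in Theorem~\ref{thm:upper} is sharp.

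The third concerns computation. For a fixed target accuracy, the fitting step in Theorem~\ref{thm:upper}(ii) is a linear program with $n^{O(L)}$ constraints. Its size is polynomial if $\alpha\le n^{-c}$ for a fixed $c>0$, and quasi-polynomial in general. We do not know whether the threshold $d\gg\log n$ can be reached in polynomial time under constant noise.

\section{Appendix}

We write $u=n\alpha/d^2$ throughout.

\subsection{Preliminary Reductions}

Let $V_i$, $i\in V(H)$, be disjoint subsets of $[n]$. A \emph{layered matrix} $A$ consists of one matrix $A^e$ on $V_i\times V_j$ for each edge $e=ij$ of $H$. We also view it as a symmetric matrix on $[n]$ that is zero elsewhere. Set
\[
T(A)=\sum_{x\in\prod_iV_i}\ \prod_{e\in E(H)}A^e(x_e),\qquad x_{ij}=(x_i,x_j).
\]
A layer is \emph{$d$-bounded} if its entries lie in $[0,1]$ and its row and column sums are at most $d$.

A coloring $\chi:[n]\to V(H)$ turns any symmetric matrix $A$ into a layered matrix $A_\chi$, with $V_i=\chi^{-1}(i)$. For uniformly random $\chi$,
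\begin{equation}\label{eq:color}
\eta_H(A)=\frac{k^k}{|\mathrm{Aut}(H)|}\,\E_\chi T(A_\chi).
\end{equation}
So for upper bounds it suffices to estimate $T(A_\chi)$ for each fixed $\chi$, average the estimators, and apply Jensen's inequality.

\begin{lemma}\label{lem:variance}
Let $A$ have $d$-bounded layers, and let $J\subseteq E(H)$. Let $Z$ be a layered matrix with independent entries and mean $A$. Suppose that $Z^e=A^e$ for $e\notin J$, and that $\Var\,Z^e(x,y)\lesssim\alpha+\beta A^e(x,y)$ for $e\in J$. Then $\E T(Z)=T(A)$ and
\[
\nu^{-2}\,\Var\,T(Z)\lesssim\frac\beta{nd}+\max_{\emptyset\ne F\subseteq J}\Psi_F .
\]
\end{lemma}

\begin{proof}
Expanding the product gives
\[
T(Z)-T(A)=\sum_{\emptyset\ne F\subseteq J}\ \sum_{x\in\prod_{i\in V(F)}V_i}N_F(x)\prod_{e\in F}(Z^e-A^e)(x_e),
\]
where $N_F(x)$ is the sum of $\prod_{e\notin F}A^e(x_e)$ over the remaining coordinates. The terms are centered and orthogonal. Every component of $H-F$ meets $V(F)$, so summing along a spanning forest gives $N_F(x)\le d^{k-v(F)}$.

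Now expand the product of the variances, and let $F_0\subseteq F$ be the set of edges that contribute $\alpha$. Put $c(\emptyset)=1$. Summing along a spanning forest of $H-F_0$,
\[
\sum_xN_F(x)^2\prod_{e\in F\setminus F_0}A^e(x_e)\le d^{k-v(F)}\,n^{c(F_0)}d^{k-c(F_0)} .
\]
After division by $\nu^2$, the pair $(F,F_0)$ contributes at most a constant times
\[
\alpha^{|F_0|}\beta^{|F\setminus F_0|}(n/d)^{c(F_0)-2}d^{-v(F)}.
\]
This is at most $\Psi_{F_0}$ if $F_0\neq\emptyset$, and at most $\beta/(nd)$ otherwise.
\end{proof}

\begin{lemma}\label{lem:reduce}
(a) $R(\alpha,0)\le R(\alpha,\beta)\lesssim R(\alpha,0)+\beta/(nd)$.

(b) For fixed $(V_i)$, the minimax squared error for estimating $T(A)$ over layered graphs in $\cG(n,d)$ is at most $4^m\nu^2R$.
\end{lemma}

\begin{proof}
By convexity, allowing randomized estimators does not change minimax risks.

(a) Start from an $(\alpha,0)$ observation. Independently change each $1$ to $0$ with probability $\beta$, and each $0$ to $1$ with probability $\alpha\beta/(1-\alpha)$. The result is an $(\alpha,\beta)$ observation, which gives the first inequality.

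Next, let $G'$ keep each edge of $G$ independently with probability $w=(1-\alpha-\beta)/(1-\alpha)\ge\kappa$. An $(\alpha,0)$ observation of $G'$ is an $(\alpha,\beta)$ observation of $G$. By (\ref{eq:color}) and Lemma~\ref{lem:variance} with $\alpha=0$, we have $\E(w^{-m}\rho_H(G')-\rho_H(G))^2\lesssim\beta/(nd)$. It remains to estimate $\rho_H(G')$ and multiply by $w^{-m}$.

(b) Let $A_S$ keep only the layers in $S\subseteq E(H)$. A copy of $H$ that meets every layer has one edge in each layer and one vertex in each $V_i$. By inclusion--exclusion,
\[
T(A)=\sum_{S\subseteq E(H)}(-1)^{m-|S|}\eta_H(A_S).
\]
We can simulate an observation of $A_S$ by replacing the data in the other layers with fresh noise. Estimate each of the $2^m$ terms and apply Minkowski's inequality.
\end{proof}

\begin{lemma}\label{lem:single}
For every $F$ we have $\Psi_F\le u^{c(F)-1}/n$. Moreover, $\Psi\asymp\Psi_1$ if $n\alpha\lesssim d^{3/2}$, or if $H$ has a bridge and $n\alpha\lesssim d^2$.
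\end{lemma}

\begin{proof}
Write $c=c(F)$. The first claim follows from $|F|\ge c-1$ and $v(F)\ge c$. Taking $|F|=1$ shows that $\Psi\gtrsim\Psi_1$.

For the reverse bound, note that $u\lesssim1$ in both cases. If $c=1$, then $\Psi_F\le\alpha/(nd)$. If $c\ge2$, then $\Psi_F\lesssim u/n=\alpha/d^2$, which suffices when $H$ has a bridge.

Now let $H$ be bridgeless, $u\lesssim d^{-1/2}$ and $c\ge2$. At least two edges leave each component of $H-F$, so $|F|\ge c$. If $c=2$, then $v(F)\ge3$ and $\Psi_F\le\alpha^2/d^3=u\alpha/(nd)$. If $c\ge3$, then $\Psi_F\le\alpha u^{c-1}/n\lesssim\alpha/(nd)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Part (i) follows from (\ref{eq:color}) and Lemma~\ref{lem:variance} with $J=E(H)$.

For part (ii), call a layer $W$ \emph{$(K,\epsilon)$-flat} if
\[
\Big|\sum_{x\in X,\,y\in X'}W(x,y)\Big|\le\epsilon|X||X'|
\]
whenever $|X|=|X'|=K$. By averaging, the inequality then holds whenever $|X|,|X'|\ge K$.

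\begin{lemma}\label{lem:counting}
Let $B$ be a symmetric matrix on $[n]$ with entries in $[0,1]$ and row sums $b_x$. Let $e$ be an edge of $H$ that is not a bridge. Let $A$ be layered, with $0\le A^{e'}\le B$ for $e'\ne e$. Suppose that $W=A^e$ is $(K,\epsilon)$-flat with entries in $[-1,1]$.
\begin{enumerate}
\item[(a)] If $\max_xb_x\le b$, then $|T(A)|\le(\epsilon+2K/b)\,nb^{k-1}$.
\item[(b)] If $\sum_xb_x^{k-1}\le nb^{k-1}$, then $|T(A)|\le\big(\epsilon+2(K/b)^{1/(k-2)}\big)\,nb^{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=ij$. Let $Q$ be the vertex set of the maximal $2$-connected subgraph of $H$ containing $e$, so $|Q|\ge3$. Deleting the edges inside $Q$ splits $H$ into connected pieces, each containing exactly one vertex of $Q$. Fix $z=(x_l)_{l\in Q\setminus\{i,j\}}$ and sum out the coordinates outside $Q$. This gives
\[
T(A)=\sum_z\sum_{x,y}\phi_z(x)W(x,y)\psi_z(y),\qquad\phi_z,\psi_z\ge0 .
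\]

Let $X_z$ consist of $K$ points at which $\phi_z$ is largest, and let $\phi'_z$ be $\phi_z$ capped at its $K$th largest value. If $|V_i|<K$, take $X_z=V_i$ and $\phi'_z=0$. Then $\phi'_z$ is a nonnegative combination of indicators of sets of size at least $K$, and $0\le\phi_z-\phi_z'\le\phi_z1_{X_z}$. Define $X'_z$ and $\psi'_z$ from $\psi_z$ in the same way. Applying flatness to $\phi'_z,\psi'_z$, and $|W|\le1$ to the remainder, we get
\begin{equation}\label{eq:three}
|T(A)|\le\sum_z\sum_{x,y}\phi_z(x)\psi_z(y)\big(\epsilon+1\{x\in X_z\}+1\{y\in X'_z\}\big).
\end{equation}
By symmetry it suffices to bound the first and third terms.

Choose a neighbor $w$ of $j$ in $Q\setminus\{i,j\}$. Form a spanning tree $\mathcal T$ of $H-e$ from a spanning tree of $H[Q\setminus\{j\}]$, the edge $wj$, and spanning trees of the pieces. Bound the factors on $\mathcal T$ by $B$ and the other factors by $1$. Extend all sums to $[n]$, putting $X'_z=\emptyset$ where it is undefined.

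In case (a), sum from the leaves toward $w$. The first term is at most $\epsilon nb^{k-1}$. In the third, $x_j$ has at most $K$ values given $z$, so this term is at most $Knb^{k-2}$.

In case (b), we use the Markov chain approach to Sidorenko's inequality \citep{LP}. Let $t_l$ be the degree of $l$ in $\mathcal T$. Ignoring points with $b_x=0$, define the measure
\[
\pi(x)=\prod_{ll'\in\mathcal T}B(x_l,x_{l'})\Big/\prod_lb_{x_l}^{\,t_l-1}.
\]
Each coordinate has marginal $(b_x)_x$. Given the coordinates in $Q\setminus\{j\}$, the law of $x_j$ is $B(x_w,\cdot)/b_{x_w}$. The product $\prod_lb_{x_l}^{t_l-1}$ has $k-2$ factors, and one of them is $b_{x_w}$ because $t_w\ge2$. Moreover,
\[
\int b_{x_l}^{k-2}\,d\pi\le nb^{k-1},\qquad
\int1\{x_j\in X'_z\}\,b_{x_w}^{k-2}\,d\pi\le K\sum_xb_x^{k-2}\le Knb^{k-2}.
\]
H\"older's inequality now bounds the first term of (\ref{eq:three}) by $\epsilon nb^{k-1}$, and the third by $(K/b)^{1/(k-2)}nb^{k-1}$.
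\end{proof}

We now prove (ii). By Lemma~\ref{lem:reduce}(a) we may take $\beta=0$. We may also assume $\alpha>0$ and $L\le d$, since otherwise the claim is trivial. Fix a coloring, and put
\[
\epsilon=(L/d)^{1/3},\qquad K=\lceil6L/(\kappa\epsilon)^2\rceil .
\]

The inequality of \citet{KS}, proved in full by \citet{BK}, states that for $\xi\sim\mathrm{Bernoulli}(\alpha)$ and real $t$,
\[
\log\E e^{t(\xi-\alpha)}\le\frac{(1-2\alpha)\,t^2}{4\log((1-\alpha)/\alpha)},
\]
with value $t^2/8$ at $\alpha=1/2$. The right side is at most $t^2/(2\log(1/\alpha))$. To see this, use $1-\alpha\ge\sqrt\alpha$ when $\alpha\le1/4$, and the bound $t^2/8$ otherwise.

Each entry of $Z^e-A^e$ is either zero or distributed as $(\xi-\alpha)/(1-\alpha)$. By the Chernoff and union bounds, $Z^e-A^e$ fails to be $(K,\epsilon)$-flat with probability at most
\[
2n^{2K}\exp\big(-\kappa^2\epsilon^2K^2\log(1/\alpha)/2\big)\le2/n .
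\]

For each non-bridge $e$, choose a $d$-bounded layer $\tilde A^e$, as a function of $Z^e$, such that $Z^e-\tilde A^e$ is $(K,\epsilon)$-flat. Take $\tilde A^e=0$ if there is none. For bridges $e$, write $\tilde A^e=A^e$. Our estimator $\hat T$ is $T$ evaluated with $\tilde A^e$ on the non-bridges and $Z^e$ on the bridges.

The layers of $Z$ are independent. Conditioning on the non-bridge layers and applying Lemma~\ref{lem:variance} gives
\[
\E\big(\hat T-T(\tilde A)\big)^2\lesssim\nu^2\Pbr .
\]
With probability at least $1-2m/n$, every $\tilde A^e-A^e$ is $(K,2\epsilon)$-flat. On this event, replace the non-bridge layers one at a time. Lemma~\ref{lem:counting}(a), with $B=\max\{A,\tilde A\}$ and $b=kd$, gives
\[
|T(\tilde A)-T(A)|\lesssim(\epsilon+K/d)\nu\lesssim\epsilon\nu .
\]
Off this event the difference is at most $\nu$. Since $1/n\le\epsilon^2$, the proof is complete.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

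By Lemma~\ref{lem:reduce}(b), it suffices to bound from below the risk of estimating $T$. Except in the first half of part (i), we take $\beta=0$, as Lemma~\ref{lem:reduce}(a) allows, and $\alpha>0$.

\subsubsection{A common construction}\label{sec:construction}

Fix a nonempty $F\subseteq E(H)$, and write $c=c(F)$ and $v=v(F)$. Put
\[
s=\max\{1,\lfloor d/(4k)\rfloor\},\qquad q=\lfloor n/(ks)\rfloor\ge4,\qquad N=qs .
\]
Thus $s\asymp d$ and $N\asymp n$. Each $V_i$ consists of $q$ \emph{groups} of $s$ vertices, numbered $1,\dots,q$. For $e\notin F$, the layer $A^e$ joins two vertices exactly when they have the same group number. If the layers in $F$ are $s$-bounded, the graph lies in $\cG(n,d)$.

Call $x\in\prod_{i\in V(F)}V_i$ a \emph{placement} if $x_i$ and $x_j$ have the same group number whenever $i$ and $j$ lie in the same component of $H-F$. There are $P=q^cs^v$ placements, and
\begin{equation}\label{eq:placement}
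T(A)=s^{k-v}\,\#\{\text{placements }x:\ A^e(x_e)=1\text{ for all }e\in F\}.
\end{equation}

We use the following form of Le Cam's bound. Suppose that $T=0$ under one prior, and that $T\ge g$ with probability at least $p_0$ under another. Let $P_-$ and $P_+$ be the resulting laws of $Y$. Considering the event $\{\hat T\ge g/2\}$ shows that
\begin{equation}\label{eq:lecam}
\nu^2R\gtrsim g^2\big(p_0-d_{TV}(P_+,P_-)\big).
\end{equation}

A \emph{site} is a family of nonempty sets $X_i\subseteq V_i$, $i\in V(F)$. Start with empty layers in $F$, and draw $t$ vertex-disjoint sites at random. Independently for each site, choose $S\subseteq F$ and add all pairs in $X_i\times X_j$ for $ij\in S$. Under the \emph{even prior}, $S$ is uniform subject to $|F\setminus S|$ being even. The \emph{odd prior} is defined likewise. Let $P_+$ and $P_-$ be the respective laws of $Y$.

\begin{lemma}\label{lem:parity}
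Suppose that for each site, conditionally on the other sites, two independent copies $X,X'$ of it satisfy
\[
\E\prod_{ij\in F}\big(\alpha^{-J_iJ_j}-1\big)\le\omega,\qquad J_i=|X_i\cap X'_i| .
\]
Then $d_{TV}(P_+,P_-)\le t\sqrt\omega/2$. If each site consists of singletons and is conditionally uniform over at least $M$ possibilities, one may take $\omega=1/(M\alpha^{|F|})$.
\end{lemma}

\begin{proof}
Switch the parity of one site at a time, conditioning on the other sites and their sets $S$. Use as reference measure the law of $Y$ with this site left empty. Given $X$ and $S$, the likelihood ratio is $\prod_{e\in S}\Lambda_e(X)$, where
\[
\Lambda_{ij}(X)=\prod_{x\in X_i,\,y\in X_j}(Y_{xy}/\alpha).
\]
The even and odd likelihood ratios therefore differ by $2^{1-|F|}\E_X\prod_{e\in F}(\Lambda_e(X)-1)$. Under the reference measure the layers are independent, $\E\Lambda_e(X)=1$, and $\E\Lambda_{ij}(X)\Lambda_{ij}(X')=\alpha^{-J_iJ_j}$. So the difference has second moment at most $\omega$, and each switch costs at most $\sqrt\omega/2$ in total variation. For singletons, the product in the hypothesis vanishes unless $X=X'$.
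\end{proof}

\subsubsection{Proof of part (i)}

Let $F=\{e\}$. Put independent $\mathrm{Bernoulli}(1/2)$ entries on the $qs^2$ pairs of layer $e$ that have equal group numbers. The expected posterior variance of each entry is at least $(\alpha+\beta)/4$. By (\ref{eq:placement}), the Bayes risk for $T$ is at least
\[
qs^{2k-2}(\alpha+\beta)/4\asymp\nu^2(\alpha+\beta)/(nd).
\]

Now let $e$ be a bridge, so that all $N^2$ pairs are placements. Let the sites form a uniformly random matching of size $t\le N/2$. Then $T=0$ under the odd prior and $T=ts^{k-2}$ under the even prior.

If $N^2\alpha\ge4$, take $t=\lfloor N\sqrt\alpha/2\rfloor$. Lemma~\ref{lem:parity} with $M=N^2/4$ gives $d_{TV}\le1/2$. If $N^2\alpha<4$, take $t=1$. The outcomes with exactly one observed pair in layer $e$ show that
\[
1-d_{TV}\ge\min\{1,N^2\alpha\}(1-\alpha)^{N^2-1}\gtrsim N^2\alpha .
\]
In both cases (\ref{eq:lecam}) gives $R\gtrsim N^2\alpha s^{2k-4}/\nu^2\asymp\alpha/d^2$.\qed

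\subsubsection{Proof of part (ii)}

The term $\beta/(nd)$ is covered by (i). Let $F$ maximize $\Psi_F$. We have
\begin{equation}\label{eq:psiP}
\Psi_F\asymp P\alpha^{|F|}s^{2k-2v}/\nu^2 .
\end{equation}
Put $t=\big\lfloor\min\{q/2,\ 2^{-m-k}(P\alpha^{|F|})^{1/2}\}\big\rfloor$.

If $t=0$, then (\ref{eq:psiP}) gives $\alpha/(nd)\le\Psi_F\lesssim(nd)^{-2}$. Hence $n\alpha\lesssim1$, and the claim follows from (i) and Lemma~\ref{lem:single}.

Otherwise, let the sites be $t$ placements, chosen uniformly subject to using distinct group numbers in each component of $H-F$. Lemma~\ref{lem:parity} with $M=2^{-k}P$ gives $d_{TV}\le2^{-m-1}$. Since $H$ is connected, all the pairs of a placement counted in (\ref{eq:placement}) come from a single site, and that site has $S=F$. So $T=0$ under the odd prior.

Under the even prior, $T/s^{k-v}$ is $\mathrm{Binomial}(t,2^{1-|F|})$. This variable is at most $t$ and has mean at least $2^{1-m}t$. It is therefore at least $2^{-m}t$ with probability at least $2^{-m}$. By (\ref{eq:lecam}) and (\ref{eq:psiP}),
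\[
R\gtrsim t^2s^{2k-2v}/\nu^2\asymp\min\{d^{-2v},\Psi_F\},
\]
and $v\le k$.\qed

\subsubsection{Proof of part (iii)}

Take $F=E(H)$, so that the groups play no role. Put
\[
h=\min\{\lfloor d/\Delta_H\rfloor,\lfloor(L-1)/(8k)\rfloor\}\ge1,\qquad t=\lfloor N/(2h)\rfloor .
\]
Then $h\asymp\min\{d,L\}\lesssim\log n$ and $\alpha^{-kh}\le n^{1/8}$. Choose $t$ disjoint sites uniformly, with all $|X_i|=h$. The resulting graphs lie in $\cG(n,d)$.

In Lemma~\ref{lem:parity}, the $J_i$ are independent, and $\Prb(J_i=j)\le(2h^2/N)^j$. The product there vanishes unless every $J_i\ge1$, and it is at most $\prod_i\alpha^{-khJ_i}$. For large $n$ its expectation is thus at most
\[
\Big(\sum_{j\ge1}(2h^2n^{1/8}/N)^j\Big)^k\le n^{-3k/4}\le n^{-9/4}.
\]
Hence $d_{TV}\le n^{-1/8}$. As in part (ii), $T=0$ under the odd prior, while $T\ge2^{-m}th^k$ with probability at least $2^{-m}$ under the even prior. Since $th^k/\nu\asymp(h/d)^{k-1}$, the claim follows from (\ref{eq:lecam}).\qed

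\subsubsection{Proof of part (iv)}\label{sec:bridges}

We begin with a comparison of channels. It is a version of the less-noisy ordering \citep{vanDijk,PW} for inputs that are rarely equal to one. For a channel $\Phi$ with binary input, let $I_\Phi(a)$ be the mutual information between a $\mathrm{Bernoulli}(a)$ input and the output.

\begin{lemma}\label{lem:compare}
Let $\Theta$ be a random variable, and let bits $X_1,X_2,\dots,X_l$ be observed through independent channels. Suppose that $\Prb(X_j=1\mid\Theta,(X_i)_{i\ne j})\le p$, and that $I_{\Phi'}-I_\Phi$ is concave on $[0,p]$. Then changing the channel of $X_j$ from $\Phi$ to $\Phi'$ does not decrease the mutual information between $\Theta$ and the outputs. The concavity holds in the following cases.
\begin{enumerate}
\item[(a)] $\Phi$ has error rates $(\alpha,0)$ and $\Phi'$ has error rates $(0,1-\gamma)$, where $\gamma=2p/\alpha\le1$.
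\item[(b)] $p=1$, $\Phi$ flips the bit with probability $(1-\theta)/2$, and $\Phi'$ reveals it with probability $\theta^2$ and otherwise erases it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ denote the other outputs, and let $a=\Prb(X_j=1\mid\Theta,U)\le p$. By the chain rule, the output of $\Phi$ adds $\E[I_\Phi(\E[a\mid U])-I_\Phi(a)]$ to $I(\Theta;U)$. The first claim now follows from Jensen's inequality.

In case (a) we have $p\le1/2$, and on $(0,p]$,
\[
I_{\Phi'}''(a)=-\frac{\gamma}{a(1-\gamma a)}\le-\frac2\alpha\le-\frac{1-\alpha}{(\alpha+(1-\alpha)a)(1-a)}=I_\Phi''(a).
\]
In case (b), $I''_{\Phi'}(a)=-\theta^2/(a(1-a))$ and $I''_\Phi(a)=-\theta^2/(a'(1-a'))$. Here $a'=\frac12+\theta(a-\frac12)$ is at least as close to $\frac12$ as $a$ is.
\end{proof}

Let $F$ consist of $f$ bridges that form $r$ trees. Then $c=f+1$ and $v=f+r$, so
\begin{equation}\label{eq:psibridge}
\Psi_F=u^fd^{1-r}/n .
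\end{equation}
Part (i) gives $R\gtrsim u/n$, which settles the case $u\le1$. We may therefore assume that
\begin{equation}\label{eq:wlog}
u\ge1,\qquad u\ge d\ \text{ if }r\ge2,\qquad\min\{1,\Psi_F\}\ge C_1u/n ,
\end{equation}
where $C_1$ is a large constant chosen at the end.

Call a component $C$ of $H-F$ \emph{shared} if $|C\cap V(F)|\ge2$. If $r=1$, then $v=c$ and no component is shared.

\medskip\noindent\emph{The prior.}
Let $p=\delta s/N$, where $\delta\le1/8$ is a small constant, and let $\theta^2=\min\{1,\Psi_F\}/32$.

For each $e\in F$, sample the pairs of layer $e$ independently with probability $p$. Then delete every pair that has an endpoint lying in more than $s$ sampled pairs of that layer. Call the result $B^e$. It is $s$-bounded. By Markov's inequality, it contains each pair with a common probability $p'\ge3p/4$.

We also have
\begin{equation}\label{eq:spread}
\Prb\big(B^e(x,y)=1\mid\text{all other entries of }B\big)\le p .
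\end{equation}
Indeed, removing a surviving pair from the sample changes no other entry of $B$. This operation is injective, and it multiplies the probability of the sample by $(1-p)/p$.

Next we choose signs, independently of $B$. For each component $C$ of $H-F$ and each group number $a$, independently draw signs $\tau_i(a)$, $i\in C\cap V(F)$, uniformly subject to having product $1$. Given these, for each $i\in V(F)$ and each $x$ in group $a$ of $V_i$, independently draw signs $\sigma^e(x)$, $i\in e\in F$, uniformly subject to having product $\tau_i(a)$.

Fix $e_0\in F$, and let $\Theta$ be an independent uniform sign. Put
\[
\xi^e(x,y)=\sigma^e(x)\sigma^e(y)\quad(e\ne e_0),\qquad
\xi^{e_0}(x,y)=\Theta\,\sigma^{e_0}(x)\sigma^{e_0}(y).
\]
Let $\zeta(x,y)$ be further independent signs with mean $\theta$. Finally, set
\[
A^e=B^e\,1\{\xi^e=1\}\quad(e\in F\setminus\{e_0\}),\qquad A^{e_0}=B^{e_0}\,1\{\zeta\xi^{e_0}=1\}.
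\]

\medskip\noindent\emph{A parity rule.}
Let $\Sigma$ be a set of pairs from the layers in $F$. The product of $\sigma^e(x)\sigma^e(y)$ over $\Sigma$ has mean zero unless both of the following hold, in which case it equals one.
\begin{enumerate}
\item[(B1)] For each $i\in V(F)$ and $x\in V_i$, the numbers of pairs of $\Sigma$ at $x$ in the layers $e$ with $i\in e\in F$ all have the same parity. Call $x$ odd if this parity is odd.
\item[(B2)] For each shared $C$ and each $a$, the numbers of odd vertices in group $a$ of the sets $V_i$, $i\in C\cap V(F)$, all have the same parity.
\end{enumerate}
We call such a set \emph{balanced}. By (B1), two layers whose edges meet in $H$ contain equally many pairs of $\Sigma$ modulo $2$. By (B2), the same is true of two layers whose edges meet a common component of $H-F$. Since $H$ is connected, all layers of a balanced set have the same parity.

\medskip\noindent\emph{The mean and variance of $T$.}
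Among subsets of the $f$ pairs of a placement, only the empty set and the full set are balanced. Expanding the indicators in (\ref{eq:placement}) gives
\[
\E[T\mid\Theta]=\mu(1+\Theta\theta),\qquad\mu=s^{k-v}P(p'/2)^f\asymp\nu .
\]

We bound the variance given $\Theta$ by the Efron--Stein inequality. Generate each constrained family of signs by drawing all but its last member freely. Each vertex lies in at most $s^{k-1}$ of the copies counted by $T$, and each pair in at most $s^{k-2}$. There are three kinds of independent variables to resample.
\begin{itemize}
\item The free signs at one vertex change $T$ by at most $s^{k-1}$. Together they contribute $O(Ns^{2k-2})$.
\item The free signs of one $(C,a)$ change $T$ by at most $ks^k$. They exist only if $r\ge2$, and they contribute $O(qs^{2k})$.
\item The sampling indicator of a pair, with its sign $\zeta$ if it has one, has an effect with probability at most $2p$. The effect is at most $s^{k-2}$ unless an endpoint has exactly $s$ other sampled pairs in that layer. This independent event has probability at most $2(\mathrm e/8)^s$, and the effect is then at most $2s^{k-1}$. The total contribution is $O(N^2ps^{2k-4})$.
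\end{itemize}
So the variance is $O(\nu^2/n)$ if $r=1$, and $O(\nu^2d/n)$ if $r\ge2$. By (\ref{eq:wlog}),
\begin{equation}\label{eq:varT}
\Var(T\mid\Theta)\lesssim\nu^2u/n\lesssim\mu^2\theta^2/C_1 .
\end{equation}

\medskip\noindent\emph{Reduction to percolation.}
Put $\gamma=2p/\alpha$. It is of order $\delta/(ud)$, so $\gamma\le1$ for small $\delta$. By (\ref{eq:spread}), Lemma~\ref{lem:compare}(a) applies to every entry of the layers in $F$. We may thus replace $Y$ by a subsample of these layers of $A$ at rate $\gamma$.

This subsample is a function of the corresponding subsample of $B$, together with the signs on its pairs. These signs are $\xi^e$ for $e\ne e_0$, and $\zeta\xi^{e_0}$ in layer $e_0$. Condition on the subsample of $B$ and apply Lemma~\ref{lem:compare}(b) in layer $e_0$. We obtain
\[
I(\Theta;Y)\le I\big(\Theta;\ \xi\text{ restricted to }B^*\ \big|\ B^*\big).
\]
Here $B^*$ is independent of $\Theta$ and of the signs $\sigma$. It is contained in a random set that includes pairs independently, with probability $\theta^2p\gamma$ in layer $e_0$ and $p\gamma$ in the other layers of $F$.

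The law of a family of signs is determined by the means of its products. By the parity rule, the law of $\xi$ on $B^*$ can depend on $\Theta$ only if $B^*$ contains a balanced set with an odd number of pairs in every layer. Call this event $\mathcal O$. Then $I(\Theta;Y)\le\Prb(\mathcal O)\log2$.

\medskip\noindent\emph{The probability of $\mathcal O$.}
Join two vertices by a \emph{link} if they have the same group number and lie in sets $V_i,V_j$, possibly equal, with $i,j\in V(F)$ in one shared component. Each vertex has at most $kd$ links.

Let $\Sigma$ witness $\mathcal O$. On the vertices that $\Sigma$ touches, consider the graph of its pairs and the links. The pairs in each component of this graph form a balanced set, and one of these sets is odd. So we may assume that this graph is connected.

Without the links, $\Sigma$ falls into $j$ connected pieces, and $j=1$ if $r=1$. Each piece satisfies (B1) and uses layers from a single tree of $F$. Hence, for each of the $r$ trees, some piece is odd in all layers of that tree. This piece has at least as many vertices as the tree.

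Choose spanning trees of the pieces, one of them containing a pair of layer $e_0$, and join them by $j-1$ links. We obtain a tree with $\ell$ pairs and $j-1$ links, where
\[
j\ge r,\qquad\ell-j\ge f-r .
\]
The second inequality holds because every piece has at least one pair.

Root this tree at an endpoint of the chosen pair of layer $e_0$, and list that pair first. There are at most $8^{\ell+j}\le64^\ell$ plane trees of this size with edges marked as pairs or links. Each has at most $n^{\ell+1}(kd)^{j-1}$ embeddings. The pairs of an embedding all lie in $B^*$ with probability at most $\theta^2(p\gamma)^\ell$.

Put $\lambda=64k\,np\gamma$, which is of order $\delta^2/u$. Fix $\delta$ so small that $\lambda\le1/(2u)$. By (\ref{eq:wlog}), $\lambda\le1/2$, and $d\lambda\le1/2$ if $r\ge2$. Summing over the possible $(j,\ell)$ and using (\ref{eq:psibridge}),
\[
\Prb(\mathcal O)\le\theta^2\,\frac nd\sum_{j,\ell}(d\lambda)^j\lambda^{\ell-j}
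\le4\theta^2nd^{r-1}\lambda^f\le\frac{4\theta^2}{\Psi_F}\le\frac18 .
\]

\medskip\noindent\emph{Conclusion.}
We have $I(\Theta;Y)\le1/8$. By Pinsker's inequality, the two conditional laws of $Y$ are within $1/2$ in total variation. So any estimator $\hat T$ satisfies $\Theta(\hat T-\mu)\le0$ with probability at least $1/4$. For $C_1$ large, (\ref{eq:varT}) and Chebyshev's inequality give $\Theta(T-\mu)\ge\mu\theta/2$ with probability at least $7/8$. Hence $|\hat T-T|\ge\mu\theta/2$ with probability at least $1/8$, and $R\gtrsim\theta^2$.\qed

\subsection{Proof of Theorems~\ref{thm:rate} and~\ref{thm:consistency} and Corollary~\ref{cor}}

\emph{Theorem~\ref{thm:rate}.}
The upper bound is Theorem~\ref{thm:upper}(i). Case (a) follows from Theorem~\ref{thm:lower}(ii). In case (b), (\ref{eq:psibridge}) shows that the maximum of $\Psi_F$ is attained at a connected $F$, so Theorem~\ref{thm:lower}(i) and (iv) apply. Case (c) follows from Lemma~\ref{lem:single} and Theorem~\ref{thm:lower}(i).

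\medskip\noindent\emph{Theorem~\ref{thm:consistency}.}
For bounded $d$, Theorem~\ref{thm:rate} shows that $R\to0$ exactly when $n^{c(F)-2}\alpha^{|F|}\to0$ for every $F$. This is (i).

Let $d\to\infty$. The first condition in (\ref{eq:criterion}) is then equivalent to $L/d\to0$, so sufficiency follows from Theorem~\ref{thm:upper}(ii). If $L/d$ is bounded away from zero along a subsequence, then $L\to\infty$ along it, and Theorem~\ref{thm:lower}(iii) rules out consistency.

Now suppose that $\Pbr\not\to0$. Along a subsequence, $\Psi_F\ge c_0>0$ for a fixed set $F$ of bridges. We check that Theorem~\ref{thm:lower}(iv) applies in each of the three cases.
\begin{itemize}
\item If the bridges of $H$ are connected, replace $F$ by a connected set of bridges of the same size. By (\ref{eq:psibridge}), this does not decrease $\Psi_F$.
\item If $d\ge n^{1/2}$, then $n\alpha\le d^2$.
\item If $d\le n^{1/k}$, then (\ref{eq:psibridge}) gives $u\ge(c_0n)^{1/(k-1)}\ge d$ for large $n$. That is, $n\alpha\ge d^3$.
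\end{itemize}

\noindent\emph{Corollary~\ref{cor}.}
For (i), note that $\Pbr=\beta/(nd)\to0$. For (ii), use Theorem~\ref{thm:rate}(b) and $\max_F\Psi_F=\max\{u,u^m\}/n$. In (iii), sufficiency follows from Lemma~\ref{lem:single} and Theorem~\ref{thm:upper}(i). Necessity follows from (ii) applied to paths of every length.\qed

\subsection{Proof of Theorem~\ref{thm:dependent}}

(i) Put $K=\lceil6L/\epsilon\rceil$. For each coloring $\chi$, consider the layered matrices $\tilde A$ with entries in $[0,1]$ for which every $Y_\chi^e-\tilde A^e$ is $(K,\epsilon)$-flat. This set is compact and contains $Y_\chi$. Let $\tilde A_\chi$ minimize $\sum_x(\sum_y\tilde A_{xy})^{k-1}$ over it, and define
\[
\hat\eta=\frac{k^k}{|\mathrm{Aut}(H)|}\,\E_\chi T(\tilde A_\chi).
\]

Let $A'$ be the adjacency matrix of $G'=G\cap\hat G$, so that $Y-A'$ records the false edges. By (A4), the probability that some two disjoint $K$-sets are joined by more than $\epsilon K^2$ false edges is at most
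\[
n^{2K}2^{K^2}\alpha^{\epsilon K^2}\le n^{2K}\exp\big(-\epsilon K^2\log(1/\alpha)/2\big)\le1/n .
\]

Outside this event, $A'_\chi$ is feasible for every $\chi$. So every layer of $\tilde A_\chi-A'_\chi$ is $(K,2\epsilon)$-flat. By minimality and Minkowski's inequality, $B=\max\{\tilde A_\chi,A'_\chi\}$ satisfies the hypothesis of Lemma~\ref{lem:counting}(b) with $b=2\bar d$. Replacing the layers one at a time and using (\ref{eq:color}),
\[
|\hat\eta-\eta_H(G')|\lesssim\big(\epsilon+(K/\bar d)^{1/(k-2)}\big)\,n\bar d^{\,k-1}.
\]

Finally, $0\le\eta_H(G)-\eta_H(G')$, and this difference has mean at most $m\beta\,\eta_H(G)$. By Markov's inequality, it is at most $\epsilon\eta_H(G)\le\epsilon n\bar d^{\,k-1}$ with probability at least $1-m\beta/\epsilon$.

\medskip
(ii) The expected number of copies of $H$ that are lost is at most $m\beta\nu$. The expected number of embeddings of $H$ in $\hat G$ whose false edges are exactly $F$ is at most
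\[
\alpha^{|F|}n^{c(F)}d^{k-c(F)}\le\nu(n\alpha/d)^{|F|}.
\]
So the plug-in estimator is uniformly consistent if $n\alpha=o(d)$.

Conversely, suppose that $n\alpha/d$ is bounded away from zero along a subsequence. Use the construction of Section~\ref{sec:construction} with $F=\{e\}$ a bridge, and let $G_0$ be the graph in which layer $e$ is empty. Generate $B^e$ as in Section~\ref{sec:bridges}, with $p=\min\{\alpha,s/(8N)\}$. It has at most $Ns$ pairs, and its expected number of pairs is at least $3pN^2/4$, which is a constant fraction of $Ns$. By (\ref{eq:placement}), there is $c_0>0$ such that
\[
\rho_H(G_0\cup B^e)-\rho_H(G_0)\ge c_0
\]
with probability at least $c_0$.

Adding $B^e$ to $G_0$ is a noise law that satisfies (A4). But each realization of $G_0\cup B^e$ is also a graph in $\cG(n,d)$ observed without error. No estimator can be uniformly consistent in both situations.\qed

\end{document}
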